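\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,a4wide,enumerate,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\Cinf}{\mathbb{C}_\infty}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\gon}{gon}

\begin{document}

\title[Gonality of Drinfeld modular curves]{Gonality of Drinfeld modular curves and modular polynomials of small height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
We prove that a Drinfeld modular curve of index $\mu$ for $\BF_q[t]$ has geometric gonality at least $\mu/((q+1)(q^2+1))$, provided that its level is not a multiple of $t^q-t$. The constant is optimal for every $q$, and we obtain the exact gonality of $X_1(N)$ and $X(N)$ for all such levels $N$ with an irreducible quadratic factor. For the remaining levels we determine the best constant up to a factor $1+O(1/q)$. We also compute the main term in the height of the modular polynomials of the extremal function, which plays the role of Weber's function.

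\section{Introduction}

Let $A=\BF_q[t]$, with fraction field $F$, and write $|a|=q^{\deg a}$ for $a\in A$. Let $F_\infty=\BF_q((1/t))$ and let $\Cinf$ be its completed algebraic closure. A Drinfeld module $\phi$ of rank $2$ over $\Cinf$ is determined by
\[
\phi_t=t+g\tau+\Delta\tau^2,\qquad \Delta\neq 0,
\]
where $\tau$ is the $q$-th power map, and it is classified by $j(\phi)=g^{q+1}/\Delta$.

A subgroup $\Gamma\subset\GL_2(A)$ is a \emph{congruence subgroup of level $N$} if it contains the kernel $\Gamma(N)$ of reduction modulo the monic polynomial $N$. It acts on $\Omega=\Cinf\smallsetminus F_\infty$, and the smooth compactification of $\Gamma\backslash\Omega$ is the Drinfeld modular curve $X_\Gamma$. This is a separable cover of the $j$-line of degree
\[
\mu(\Gamma):=[\GL_2(A):\BF_q^\times\Gamma].
\]
We write $X(N)$ for the curve attached to $\Gamma(N)$, and $X_1(N)$ for the curve attached to the group $\Gamma_1(N)$ of matrices with bottom row congruent to $(0,1)$ modulo $N$. The \emph{gonality} $\gon(X_\Gamma)$ is the least degree of a non-constant function on $X_\Gamma$ over $\Cinf$.

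Our goal is to find how small the gonality can be in comparison with $\mu(\Gamma)$. Equivalently, we ask for the largest value of the \emph{reduction factor}
\[
r(f):=\frac{\deg j}{\deg f}=\frac{\mu(\Gamma)}{\deg f}
\]
of a non-constant function $f$ on $X_\Gamma$. This number does not change when $\Gamma$ is replaced by a smaller congruence subgroup. It is the factor by which the heights of the values of $f$ are asymptotically smaller than those of $j$.

For classical modular curves, Abramovich \cite{Abr} proved that the gonality grows linearly with the index. Br\"oker and Stevenhagen \cite{BS} deduced that reduction factors are less than $101$, and asked whether the value $72$ attained by Weber's function can be improved. In the Drinfeld setting, Schweizer \cite{Sch04} obtained bounds by counting points, but over $\Cinf$ these are not linear in the index. A linear bound for $q>4$ is due to Cornelissen, Kato and Kool \cite[Theorem D]{CKK}. For our ring $A$, and for groups containing the scalars, it reads
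\begin{equation}\label{eq:CKK}
\gon(X_\Gamma)\geq \frac{q-2\sqrt q}{5q-2\sqrt q+8}\cdot\frac{\mu(\Gamma)}{q(q^2-1)}.
\end{equation}
They expect that this constant is not the best one, and ask how far it can be raised. Our first result gives the best constant as soon as one of the $q$ primes of degree one does not divide the level.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a congruence subgroup of level $N$, where $t^q-t\nmid N$. Then
\[
\gon(X_\Gamma)\geq\frac{\mu(\Gamma)}{(q+1)(q^2+1)}.
\]
Equality holds if moreover $\Gamma\subset\BF_q^\times\Gamma_1(P)$ for some irreducible $P\in A$ of degree $2$.
\end{thm}

In particular we can compute the gonality in families of unbounded genus. Put
\[
\nu(N):=|N|^2\prod_{\ell\mid N}\left(1-\frac1{|\ell|^2}\right),
\]
where, here and below, $\ell$ denotes a monic prime of $A$.

\begin{corollary}\label{cor:exact}
Let $N\in A$ be monic and not divisible by $t^q-t$.
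\begin{enumerate}[1.]
\item If $N$ has an irreducible factor of degree $2$, then
\[
\gon(X_1(N))=\frac{\nu(N)}{q^4-1}\qquad\text{and}\qquad
\gon(X(N))=\frac{(q-1)|N|\,\nu(N)}{q^4-1}.
\]
\item If $N$ is irreducible of degree $n\geq2$, then
\[
\frac{q^{2n}-1}{q^4-1}\leq\gon(X_1(N))\leq\frac{q^{2n-2}-1}{q^2-1}.
\]
For $n=3$ the gonality equals $q^2+1$.
\item If $\Gamma$ has level $N$ and $X_\Gamma$ has genus $g_\Gamma$, then
\[
\gon(X_\Gamma)>\frac{q-1}{q^2+1}\,(g_\Gamma-1),
\]
and no larger constant is valid for all such $N$ and $\Gamma$.
\end{enumerate}
\end{corollary}

These statements are proved in Section \ref{sec:main}. The lower bound comes from supersingular points, as in the work of Ogg \cite{Ogg} and Schweizer \cite{Sch04}. Counting them as rational points only constrains functions defined over a small finite field. We count them instead as fixed points of an endomorphism of the curve, which constrains all functions at once. The other ingredient is that this count is exact on $X_1(P)$ when $P$ is an irreducible quadratic. That this curve is rational is well known, see for instance \cite{Sch03}.

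When $t^q-t$ divides the level there is no prime of degree one at which to reduce, and we have not been able to determine the best constant exactly. A different argument, given in Section \ref{sec:all}, comes close.

\begin{thm}\label{thm:all}
Every congruence subgroup $\Gamma$ satisfies
\[
\gon(X_\Gamma)\geq\frac{\kappa_q\,\mu(\Gamma)}{(q+1)(q-1)^2},\qquad\text{where}\quad
\kappa_q:=\max\left\{\frac{(\sqrt q-1)^2}{q-\sqrt q+1},\;1-\frac{4q}{(q-1)^2}\right\}.
\]
\end{thm}

This bound is non-trivial for every $q$, and for large $q$ it improves on (\ref{eq:CKK}) by a factor tending to $5$. By the equality case of Theorem \ref{thm:main}, it is optimal up to a factor $1+O(1/q)$. As in \cite{CKK}, the arithmetic input is the Ramanujan property of the quotient of the Bruhat--Tits tree. The combinatorial part adapts the bramble arguments that relate gonality to treewidth \cite{AK,DG}. The first entry of $\kappa_q$ corresponds to the spectral bound for the treewidth of finite graphs in \cite{GHNOO}.

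Finally we turn to modular polynomials. Fix a monic irreducible $P$ of degree $2$. The extremal function in Theorem \ref{thm:main} is
\[
u(\phi,v):=\frac{\phi_t(v)}{v},
\]
where $v$ is a point of $\phi$ of exact order $P$. For $N$ prime to $P$, the values of $u$ at two pairs related by a cyclic $N$-isogeny satisfy an equation $\Psi_N(X,Y)\in A[X,Y]$, defined precisely in Section \ref{sec:heights}. The \emph{height} $h$ of a polynomial over $A$ is the largest degree of its coefficients. Set
\[
\psi(N):=|N|\prod_{\ell\mid N}\left(1+\frac1{|\ell|}\right),\qquad
\lambda_N:=\sum_{\ell^n\|N}\frac{|\ell|^n-1}{|\ell|^{n-1}(|\ell|^2-1)}\deg\ell .
\]

\begin{thm}\label{thm:height}
Let $N\in A$ be monic and prime to $P$. Then $\Psi_N$ has degree $\psi(N)$ in each variable, and
\[
h(\Psi_N)=\frac{q-1}{2(q^2+1)}\,\psi(N)\big(\deg N-2\lambda_N+O_q(1)\big).
\]
\end{thm}

The modular polynomial $\Phi_N$ of the $j$-invariant has the same degrees \cite{Bae}, and its height obeys the same formula with leading constant $(q^2-1)/2$, by work of Hsia \cite{Hsia} and of Breuer, Pazuki and Ran \cite{BPR}. We deduce Theorem \ref{thm:height} from the estimate for Hecke images in \cite{BPR}, using their device of specializing at a single constant. Height bounds for the modular polynomials of classical Weber functions and other Hauptmoduln appear in \cite{EK,Zha}.

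\section{Setting}

This section collects what we need about the reduction of modular curves, about gonality and about quotients of the Bruhat--Tits tree. It ends with an explicit study of the function $u$.

\subsection{Modular curves}

The reduction map $\SL_2(A)\to\SL_2(A/N)$ is onto. For non-constant $N$ it follows that
\begin{equation}\label{eq:index}
\mu(\Gamma(N))=\#\SL_2(A/N)=|N|\nu(N),\qquad \mu(\Gamma_1(N))=\frac{\nu(N)}{q-1},
\end{equation}
and that the points of $\Gamma_1(N)\backslash\Omega$ are the isomorphism classes of pairs $(\phi,v)$ with $v$ of exact order $N$. The genus of $X(N)$ is given by (see \cite[Chapter VII]{Gek})
\begin{equation}\label{eq:genus}
g(X(N))-1=\mu(\Gamma(N))\left(\frac1{q^2-1}-\frac1{(q-1)|N|}\right).
\end{equation}

A \emph{level $N$ structure} on $\phi$ is an isomorphism of $A$-modules $\iota:(A/N)^2\to\phi[N]$. The following is due to Drinfeld \cite{Dri}; see also \cite{Gek,Leh}.

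\begin{thm}\label{thm:drinfeld}
Suppose that $N$ has at least two distinct prime factors. Rank $2$ Drinfeld modules with level $N$ structure have a fine moduli scheme $M(N)$ over $A[1/N]$. It is a fibrewise dense open subscheme of a smooth proper curve $\overline M(N)$ over $A[1/N]$, on which $\GL_2(A/N)$ acts. Over $\Cinf$, the curve $\overline M(N)$ is a disjoint union of $\#(A/N)^\times/(q-1)$ copies of $X(N)$, which are permuted transitively by $\GL_2(A/N)$.
\end{thm}

\subsection{Gonality}

For a smooth connected projective curve over any algebraically closed field, $\gon$ denotes the least degree of a non-constant function. It is unchanged by an extension of algebraically closed fields \cite[Appendix A]{Poo}. The next lemma is standard.

\begin{lemma}\label{lem:spec}
Let $\mathcal X$ be a smooth proper curve with geometrically connected fibres over a complete discrete valuation ring. The gonality of the geometric special fibre is at most that of the geometric generic fibre.
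\end{lemma}

\begin{proof}
Let $d$ be the gonality of the geometric generic fibre. After a finite extension of the base, the generic fibre carries a line bundle of degree $d$ with two independent sections. As $\mathcal X$ is regular, this bundle extends to $\mathcal X$. Its restriction to the special fibre has degree $d$, and has two independent sections by semicontinuity. Their ratio is a non-constant function of degree at most $d$.
\end{proof}

\begin{lemma}\label{lem:fix}
Let $X$ be a smooth connected projective curve over an algebraically closed field, and let $\pi:X\to X$ be a morphism of degree $m>1$. Then $\pi$ has at most $(m+1)\gon(X)$ fixed points.
\end{lemma}

\begin{proof}
Let $f:X\to\BP^1$ have degree $d=\gon(X)$. Then $f\circ\pi$ has degree $md\neq d$, so the image of $(f,f\circ\pi):X\to\BP^1\times\BP^1$ is not contained in the diagonal. The pull-back of the diagonal is therefore an effective divisor of degree $d+md$. Its support contains every fixed point of $\pi$.
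\end{proof}

\subsection{Quotient graphs}\label{sec:graphs}

Let $\Tcal$ be the Bruhat--Tits tree of $\PGL_2(F_\infty)$, let $\Gamma$ be a congruence subgroup, and let $G=\Gamma\backslash\Tcal$. This is a connected, countable, locally finite graph. It is bipartite, and we write $V=V_0\sqcup V_1$ for its set of vertices. Both parts are infinite.

Give each vertex or edge $x$ of $G$ the weight $w(x)\leq1$ equal to the inverse of the order of the stabilizer of a lift of $x$ in the image of $\Gamma$ in $\PGL_2(A)$. The weight of a set is the sum of the weights of its elements. The edges at a vertex $x$ have total weight $(q+1)w(x)$, and hence $w(V_0)=w(V_1)$. For $\Gamma=\GL_2(A)$ the graph is a half-line $x_0,x_1,x_2,\ldots$ with $w(x_n)^{-1}=(q-1)q^{n+1}$ for $n\geq1$, see \cite[II.1.6]{Ser}. Summing over odd $n$ and multiplying by the index, we find in general
\begin{equation}\label{eq:vol}
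W:=w(V_0)=w(V_1)=\frac{\mu(\Gamma)}{(q+1)(q-1)^2}.
\end{equation}
The edges of $G$ have total weight $(q+1)W$.

The adjacency operator $T$ of $\Tcal$ induces a bounded self-adjoint operator on the real Hilbert space $L^2(V,w)$, with
\[
\langle T\xi,\eta\rangle=\sum_{e}w(e)\big(\xi(x_e)\eta(y_e)+\xi(y_e)\eta(x_e)\big),
\]
where $x_e,y_e$ are the ends of the edge $e$. The functions $\one_{V_0}\pm\one_{V_1}$ have eigenvalues $\pm(q+1)$. The rest of the spectrum is controlled by the theory of Eisenstein series and by Drinfeld's proof of the Ramanujan--Petersson conjecture, see \cite{Mor} and \cite[Theorem 4.1]{Pap}.

\begin{thm}\label{thm:ram}
On the orthogonal complement of $\one_{V_0}$ and $\one_{V_1}$, the operator $T$ has norm at most $2\sqrt q$.
\end{thm}

We also use some basic facts about Berkovich spaces over $\Cinf$, for which we refer to \cite{BR,Ber}. The line $\BP^{1,\an}$ is compact, Hausdorff and uniquely arcwise connected. A morphism of degree $d$ from a projective curve to $\BP^1$ induces a continuous map of Berkovich spaces whose fibres have at most $d$ points. The points of $\BP^{1,\an}$ given by discs of positive radius centred in $F_\infty$ form a copy of the geometric realization of $\Tcal$ inside $\Omega^{\an}$, compatibly with the action of $\GL_2(F_\infty)$. Passing to the quotient by $\Gamma$ gives a continuous injection of the geometric realization $|G|$ into $X_\Gamma^{\an}$. Thus \emph{a function of degree $d$ on $X_\Gamma$ induces a continuous map $|G|\to\BP^{1,\an}$ with at most $d$ points in each fibre.}

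\subsection{The function $u$}

Let $P=t^2+\alpha t+\beta\in A$ be irreducible. The quantity $u(\phi,v)=\phi_t(v)/v$ depends only on the isomorphism class of $(\phi,v)$, and defines a rational function on $X_1(P)$. Introduce the polynomials
\begin{align*}
B(Y)&:=(Y-t)Y^{q^2}+(t+\alpha)Y+\beta,\\
D(Y)&:=(Y-t)Y^{q}+(t+\alpha)Y+\beta,
\end{align*}
and the rational function
\[
J(Y):=-\frac{B(Y)^{q+1}}{D(Y)\,(Y^q-Y)^{q^2}}.
\]

\begin{prop}\label{prop:u}
We have $j=J(u)$, and $J$ has degree $(q+1)(q^2+1)$. The function $u$ has degree $1$ on $X_1(P)$.
\end{prop}

\begin{proof}
Rescale the pair $(\phi,v)$ so that $v=1$. Then $\phi_t(1)=u$, and the relation $\phi_P(1)=0$ says that $\phi_t(u)=-\alpha u-\beta$. In other words,
\[
g+\Delta=u-t,\qquad gu^q+\Delta u^{q^2}=-(t+\alpha)u-\beta .
\]
We have $u\notin\BF_q$, since no polynomial of degree one kills $v$. Solving the system gives
\begin{equation}\label{eq:gD}
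g=\frac{B(u)}{(u^q-u)^q},\qquad \Delta=-\frac{D(u)}{(u^q-u)^q},
\end{equation}
and so $j=J(u)$.

For $c\in\BF_q$ we have $B(c)=c^2+\alpha c+\beta\neq0$, so $B$ is prime to $Y^q-Y$. Next, $B-D=(Y-t)(Y^q-Y)^q$ and $B(t)=P\neq0$, so $B$ is prime to $D$. The numerator of $J$ has degree $(q+1)(q^2+1)$ and its denominator has the smaller degree $q^3+q+1$. Hence $\deg J=(q+1)(q^2+1)$. By (\ref{eq:index}) this is also the degree $(q^4-1)/(q-1)$ of $j$ on $X_1(P)$, so $\deg u=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first treat the principal congruence subgroups.

\begin{prop}\label{prop:principal}
Let $N$ have at least two distinct prime factors, and suppose that $\mathfrak p=t-c$ does not divide $N$ for some $c\in\BF_q$. Then
\[
\gon(X(N))\geq\frac{\mu(\Gamma(N))}{(q+1)(q^2+1)}.
\]
\end{prop}

\begin{proof}
Let $k$ be an algebraic closure of $A/\mathfrak p=\BF_q$, and let $\overline M_k$ be the fibre of $\overline M(N)$ over $k$. Since $\overline M(N)$ is smooth and proper, its Stein factorization is finite \'etale over $A[1/N]$. Hence, over the completed strict henselization of $A$ at $\mathfrak p$, it splits into smooth proper curves with geometrically connected fibres. By Theorem \ref{thm:drinfeld}, the curve $\overline M_k$ therefore has $\#(A/N)^\times/(q-1)$ components, permuted transitively by $\GL_2(A/N)$. Let $X$ be one of them. Lemma \ref{lem:spec} gives
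\begin{equation}\label{eq:red}
\gon(X(N))\geq\gon(X).
\end{equation}

Let $\Sigma$ be the set of points of $M(N)(k)$ with $j=0$. Each of them is represented by a pair $(\phi^0,\iota)$, where
\[
\phi^0_t=c+\tau^2 .
\]
The automorphism group of $\phi^0$ is $\BF_{q^2}^\times$, and it acts freely on the level structures. Thus $\#\Sigma=\#\GL_2(A/N)/(q^2-1)$. As $\Sigma$ is stable under $\GL_2(A/N)$, it is distributed evenly among the components, so
\begin{equation}\label{eq:count}
\#(\Sigma\cap X)=\frac{\#\GL_2(A/N)}{q^2-1}\cdot\frac{q-1}{\#(A/N)^\times}=\frac{\mu(\Gamma(N))}{q+1}.
\end{equation}

The curve $\overline M_k$ is defined over $\BF_q$. Let $\mathrm{Fr}$ be its Frobenius endomorphism, a $k$-morphism of degree $q$ on each component. On a pair $(\phi,\iota)$ it raises the coefficients of $\phi$ and the values of $\iota$ to the $q$-th power. Let $\langle\mathfrak p\rangle$ be the automorphism of $\overline M_k$ given by $(\phi,\iota)\mapsto(\phi,\phi_{\mathfrak p}\circ\iota)$, and set
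\[
\pi:=\langle\mathfrak p\rangle^{-1}\circ\mathrm{Fr}^2 .
\]
The module $\phi^0$ has coefficients in $\BF_q$ and satisfies $\phi^0_{\mathfrak p}=\tau^2$. Therefore
\[
\mathrm{Fr}^2(\phi^0,\iota)=(\phi^0,\tau^2\circ\iota)=\langle\mathfrak p\rangle(\phi^0,\iota),
\]
which means that $\pi$ fixes every point of $\Sigma$. In particular $\pi$ has a fixed point on $X$, so it restricts to a morphism $X\to X$ of degree $q^2$. Lemma \ref{lem:fix} and (\ref{eq:count}) now give
\[
\frac{\mu(\Gamma(N))}{q+1}\leq(q^2+1)\gon(X),
\]
and we conclude with (\ref{eq:red}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $t^q-t\nmid N$, some $t-c$ does not divide $N$. After multiplying $N$ by a polynomial prime to $t-c$, we may assume that $N$ has two distinct prime factors. A function of degree $d$ on $X_\Gamma$ pulls back to a function of degree $d\,\mu(\Gamma(N))/\mu(\Gamma)$ on $X(N)$. The lower bound then follows from Proposition \ref{prop:principal}.

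If $\Gamma\subset\BF_q^\times\Gamma_1(P)$, then by Proposition \ref{prop:u} the function $u$ has degree
\[
\frac{\mu(\Gamma)}{\mu(\Gamma_1(P))}=\frac{\mu(\Gamma)}{(q+1)(q^2+1)}
\]
on $X_\Gamma$, so the bound is attained.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
Part 1 and the lower bound in Part 2 follow from Theorem \ref{thm:main} and (\ref{eq:index}).

For the upper bound in Part 2, represent the points of $\Gamma_1(N)\backslash\Omega$ by pairs $(\phi,1)$, so that $u=\phi_t(1)$ and $\Delta$ become functions on $X_1(N)$. They determine the pair, because
\[
\phi_t(X)=tX+(u-t)X^q+\Delta\,(X^{q^2}-X^q).
\]
So the function field of $X_1(N)$ is purely inseparable over $\Cinf(u,\Delta)$. It is also separable over the subfield $\Cinf(j)$, and hence it equals $\Cinf(u,\Delta)$. We have $u^q\neq u$ because $n\geq2$. By induction on $i\geq2$, the element $\phi_{t^i}(1)$ is given by a polynomial in $\Delta$ over $\Cinf(u)$ of degree $1+q^2+\cdots+q^{2(i-2)}$. The equation $\phi_N(1)=0$ thus shows that $\Delta$ has degree at most $(q^{2n-2}-1)/(q^2-1)$ over $\Cinf(u)$. In particular $u$ is non-constant, and its degree is at most this number. For $n=3$ the two bounds are $q^2+1/(q^2+1)$ and $q^2+1$, and the gonality is an integer.

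For Part 3 we may assume that $N$ is non-constant. The Riemann--Hurwitz formula for the separable cover $X(N)\to X_\Gamma$, together with (\ref{eq:genus}), gives $g_\Gamma-1<\mu(\Gamma)/(q^2-1)$. The inequality follows from Theorem \ref{thm:main}. By Part 1 and (\ref{eq:genus}), the ratio $\gon(X(P^m))/(g(X(P^m))-1)$ tends to $(q-1)/(q^2+1)$ as $m\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:all}}\label{sec:all}

We keep the notation of paragraph \ref{sec:graphs}. The idea is that a function of small degree provides a small set of vertices whose removal brings the spectrum of $G$ below $2\sqrt q$.

\begin{prop}\label{prop:cut}
Suppose that $X_\Gamma$ carries a non-constant function of degree $d$. Then there is a set $Z\subset V$ of at most $d+1$ vertices such that
\begin{equation}\label{eq:dir}
\langle T\xi,\xi\rangle\leq2\sqrt q\,\|\xi\|^2
\end{equation}
for every $\xi\in L^2(V,w)$ vanishing on $Z$.
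\end{prop}

\begin{proof}
Call a finite set $K\subset V$ \emph{large} if it spans a connected subgraph and supports a function violating (\ref{eq:dir}). Two large sets either meet or are joined by an edge. Otherwise the corresponding functions $\xi,\eta$ would satisfy $\langle\xi,\eta\rangle=\langle T\xi,\eta\rangle=0$, so every non-zero linear combination of them would violate (\ref{eq:dir}). One such combination is orthogonal to the constants, and this contradicts Theorem \ref{thm:ram}.

Let $f:|G|\to\BP^{1,\an}$ be the continuous map induced by our function. Its fibres are finite and $G$ is countable. We can therefore choose, one edge at a time, an interior point $m_e$ of each edge $e$ in such a way that the points $f(m_e)$ are pairwise distinct. For $x\in V$, let $S(x)$ be the union of the closed segments $[x,m_e]$ over the edges $e$ at $x$. Each $m_e$ lies in two of the sets $S(x)$, and every other point of $|G|$ lies in exactly one.

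For a large set $K$, put $S(K)=\bigcup_{x\in K}S(x)$. These sets are compact and path-connected, and any two of them meet. The same is then true of their images $f(S(K))$. Each image contains the unique arc between any two of its points. In a uniquely arcwise connected space, finitely many pairwise intersecting sets of this kind have a common point (Helly's property for trees). By compactness, some $z\in\BP^{1,\an}$ lies in $f(S(K))$ for every large $K$. Define
\[
Z:=\{x\in V: S(x)\cap f^{-1}(z)\neq\emptyset\}.
\]
The fibre $f^{-1}(z)$ has at most $d$ points, and at most one of them is of the form $m_e$. Hence $\#Z\leq d+1$. By construction, $Z$ meets every large set.

Let $\xi$ be finitely supported and vanish on $Z$. No connected component of its support is large, and both sides of (\ref{eq:dir}) are additive over these components. So $\xi$ satisfies (\ref{eq:dir}). The general case follows by density.
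\end{proof}

\begin{lemma}\label{lem:size}
A finite set $Z\subset V$ with the property (\ref{eq:dir}) satisfies $w(Z)\geq\kappa_qW$.
\end{lemma}

\begin{proof}
For $i=0,1$ put $U_i=V_i\smallsetminus Z$ and $z_i=w(Z\cap V_i)/W<1$, and let $s=z_0+z_1=w(Z)/W$. Let
\[
E=\langle T\one_{U_0},\one_{U_1}\rangle
\]
be the total weight of the edges that avoid $Z$. Set
\[
a=\sqrt{(1-z_0)(1-z_1)},\qquad b=\sqrt{z_0z_1},
\]
so that $0<a\leq1-s/2$ and $s=1-a^2+b^2$. Applying (\ref{eq:dir}) to $\one_{U_0}/\sqrt{w(U_0)}+\one_{U_1}/\sqrt{w(U_1)}$ gives
\begin{equation}\label{eq:E}
E\leq2\sqrt q\,aW.
\end{equation}

We compare this with two lower bounds for $E$. The edges meeting $Z$ have total weight at most $(q+1)w(Z)$, so $E\geq(q+1)(1-s)W$. With (\ref{eq:E}) we get $(q+1)(1-s)\leq\sqrt q\,(2-s)$, that is,
\[
s\geq\frac{(\sqrt q-1)^2}{q-\sqrt q+1}.
\]

Next, write $\one_{U_i}=(1-z_i)\one_{V_i}+\eta_i$. The function $\eta_i$ is orthogonal to $\one_{V_0}$ and $\one_{V_1}$, and $\|\eta_i\|^2=z_i(1-z_i)W$. Theorem \ref{thm:ram} yields
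\[
E=(q+1)a^2W+\langle T\eta_0,\eta_1\rangle\geq\big((q+1)a^2-2\sqrt q\,ab\big)W.
\]
With (\ref{eq:E}) this gives $a\leq\theta(1+b)$, where $\theta=2\sqrt q/(q+1)<1$. The maximum of $\theta^2(1+b)^2-b^2$ over all real $b$ is $\theta^2/(1-\theta^2)$. Hence
\[
s=1-a^2+b^2\geq1-\frac{\theta^2}{1-\theta^2}=1-\frac{4q}{(q-1)^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
All weights are at most $1$, so $w(Z)\leq\#Z$. Proposition \ref{prop:cut}, Lemma \ref{lem:size} and (\ref{eq:vol}) show that every congruence subgroup $\Gamma'$ satisfies
\[
\gon(X_{\Gamma'})+1\geq\frac{\kappa_q\,\mu(\Gamma')}{(q+1)(q-1)^2}.
\]
Take $\Gamma'\subset\Gamma$ and put $n=\mu(\Gamma')/\mu(\Gamma)$. Then $\gon(X_{\Gamma'})\leq n\gon(X_\Gamma)$. Dividing by $n$ and letting $n\to\infty$ completes the proof.
\end{proof}

\section{Heights of modular polynomials}\label{sec:heights}

Throughout this section $r=(q+1)(q^2+1)$, and $h$ is the Weil height on $\overline F$, normalized by $h(t)=1$. We use the following consequence of \cite[Theorem 1.2]{BPR}.

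\begin{thm}\label{thm:BPR}
Let $\phi$ be a rank $2$ Drinfeld module over $\overline F$ with $h(j(\phi))\leq H$, and let $N\in A$ be monic. Then
\[
\sum_C h(j(\phi/C))=\frac{q^2-1}{2}\,\psi(N)\big(\deg N-2\lambda_N+O_{q,H}(1)\big),
\]
where the sum is over the $\psi(N)$ submodules $C\subset\phi[N]$ with $C\cong A/N$.
\end{thm}

\subsection{The polynomial $\Psi_N$}

Replacing $u$ by an indeterminate $Y$ in (\ref{eq:gD}) defines a Drinfeld module $\phi^Y$ of rank $2$ over the ring
\[
R=F\left[Y,\frac1{(Y^q-Y)D(Y)}\right],
\]
on which $1$ is a point of exact order $P$, with $u(\phi^Y,1)=Y$. Let $N$ be monic and prime to $P$. For each submodule $C\subset\phi^Y[N]$ isomorphic to $A/N$, the image $v_C$ of $1$ in $\phi^Y/C$ has exact order $P$, and we put $u_C=u(\phi^Y/C,v_C)$. The computation in Proposition \ref{prop:u} gives
\begin{equation}\label{eq:JuC}
J(u_C)=j(\phi^Y/C).
\end{equation}
The scheme $\phi^Y[N]$ is finite \'etale over $R$. It follows that $\prod_C(X-u_C)$ lies in $R[X]$, and that its formation commutes with specialization of $Y$. We define $\Psi_N(X,Y)$ to be the multiple of this product whose coefficients, as a polynomial in $X$, lie in $\BF_q[t,Y]$ and have no common factor. It is unique up to $\BF_q^\times$, and $h(\Psi_N)=\deg_t\Psi_N$.

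\subsection{Proof of Theorem \ref{thm:height}}

We shall use twice the following form of Gauss's lemma. Let $k$ be a field. If a polynomial in $X$ has coprime coefficients in $k[x]$, then its degree in $x$ is the sum of the heights of its roots, for the height on $\overline{k(x)}$ that vanishes on $k$ and gives $x$ height $1$.

Clearly $\deg_X\Psi_N=\psi(N)$. Let $h_Y$ be the height just described for $k=F$ and $x=Y$. The coefficients of $J$ are constants for this height, so $h_Y(J(x))=r\,h_Y(x)$ for all $x$. The elements $j(\phi^Y/C)$ are the roots of $\Phi_N(X,J(Y))$, and $\Phi_N$ is monic in its first variable and of degree $\psi(N)$ in its second \cite{Bae}. With (\ref{eq:JuC}) we obtain
\[
\deg_Y\Psi_N=\sum_Ch_Y(u_C)=\frac1r\sum_Ch_Y\big(j(\phi^Y/C)\big)=\frac1r\,\psi(N)\,h_Y(J(Y))=\psi(N).
\]

To compute the height we specialize $Y$ at one constant, as in \cite[Section 3]{BPR}. Since $\Psi_N$ need not be monic, we also have to keep its coefficients coprime. Write $\Psi_N=\sum_ic_i(t,Y)X^i$. The $c_i$ have no common factor, so they have only finitely many common zeros in $\overline{\BF}_q^{\,2}$. Hence all but finitely many $y\in\overline\BF_q$ have the following properties:
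\begin{enumerate}[1.]
\item $y\notin\BF_q$ and $c_{\psi(N)}(t,y)\neq0$;
\item the polynomials $c_i(t,y)\in\overline\BF_q[t]$ are coprime;
\item $\max_i\deg_tc_i(t,y)=\deg_t\Psi_N$.
\end{enumerate}
Fix such a $y$. The coefficient of $t$ in $D(y)$ is $y-y^q\neq0$, so $\phi^Y$ specializes to a rank $2$ Drinfeld module $\phi^y$ over $\overline F$. The roots of $\Psi_N(X,y)$ are the corresponding values $u_C(y)$, and Gauss's lemma gives
\[
h(\Psi_N)=\sum_Ch(u_C(y)).
\]

The function $J$ has degree $r$, and there are only finitely many choices of $P$ for a given $q$. By functoriality of the height, $h(J(x))=r\,h(x)+O_q(1)$ for all $x\in\overline F$ that are not poles of $J$. In particular $h(j(\phi^y))=O_q(1)$, because $h(y)=0$. Combining (\ref{eq:JuC}) with Theorem \ref{thm:BPR}, we find
\begin{align*}
h(\Psi_N)&=\frac1r\sum_Ch\big(j(\phi^y/C)\big)+O_q(\psi(N))\\
&=\frac{q^2-1}{2r}\,\psi(N)\big(\deg N-2\lambda_N+O_q(1)\big).
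\end{align*}
Since $(q^2-1)/r=(q-1)/(q^2+1)$, this proves Theorem \ref{thm:height}. \qed

\begin{thebibliography}{99}

\bibitem{Abr} D.~Abramovich, \emph{A linear lower bound on the gonality of modular curves}, Internat. Math. Res. Notices (1996), no.~20, 1005--1011.

\bibitem{AK} O.~Amini and J.~Kool, \emph{A spectral lower bound for the divisorial gonality of metric graphs}, arXiv:1407.5614.

\bibitem{Bae} S.~Bae, \emph{On the modular equation for Drinfeld modules of rank 2}, J. Number Theory \textbf{42} (1992), 123--133.

\bibitem{BR} M.~Baker and R.~Rumely, \emph{Potential theory and dynamics on the Berkovich projective line}, Math. Surveys Monogr. \textbf{159}, Amer. Math. Soc., 2010.

\bibitem{Ber} V.~G.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. \textbf{33}, Amer. Math. Soc., 1990.

\bibitem{BPR} F.~Breuer, F.~Pazuki and Z.~Ran, \emph{Heights of Drinfeld modular polynomials and Hecke images}, arXiv preprint, 2024.

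\bibitem{BS} R.~Br\"oker and P.~Stevenhagen, \emph{Constructing elliptic curves of prime order}, Contemp. Math. \textbf{463} (2008), 17--28.

\bibitem{CKK} G.~Cornelissen, F.~Kato and J.~Kool, \emph{A combinatorial Li--Yau inequality and rational points on curves}, Math. Ann. \textbf{361} (2015), 211--258.

\bibitem{DG} J.~van Dobben de Bruyn and D.~Gijswijt, \emph{Treewidth is a lower bound on graph gonality}, arXiv:1407.7055.

\bibitem{Dri} V.~G.~Drinfeld, \emph{Elliptic modules}, Math. USSR-Sb. \textbf{23} (1974), 561--592.

\bibitem{EK} I.~Ehrlich and J.~Kieffer, \emph{Modular polynomials for genus 0 covers of $X(1)$ have smaller height}, arXiv:2611.37643.

\bibitem{Gek} E.-U.~Gekeler, \emph{Drinfeld modular curves}, Lecture Notes in Math. \textbf{1231}, Springer, 1986.

\bibitem{GHNOO} T.~Gima, T.~Hanaka, K.~Noro, H.~Ono and Y.~Otachi, \emph{An improved spectral lower bound of treewidth}, arXiv preprint, 2024.

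\bibitem{Hsia} L.-C.~Hsia, \emph{On the coefficients of modular polynomials for Drinfeld modules}, J. Number Theory \textbf{72} (1998), 236--256.

\bibitem{Leh} T.~Lehmkuhl, \emph{Compactification of the Drinfeld modular surfaces}, Mem. Amer. Math. Soc. \textbf{197} (2009), no.~921.

\bibitem{Mor} M.~Morgenstern, \emph{Ramanujan diagrams}, SIAM J. Discrete Math. \textbf{7} (1994), 560--570.

\bibitem{Ogg} A.~P.~Ogg, \emph{Hyperelliptic modular curves}, Bull. Soc. Math. France \textbf{102} (1974), 449--462.

\bibitem{Pap} M.~Papikian, \emph{Graph Laplacians, component groups and Drinfeld modular curves}, arXiv:1505.06860.

\bibitem{Poo} B.~Poonen, \emph{Gonality of modular curves in characteristic $p$}, Math. Res. Lett. \textbf{14} (2007), 691--701.

\bibitem{Sch03} A.~Schweizer, \emph{On the uniform boundedness conjecture for Drinfeld modules}, Math. Z. \textbf{244} (2003), 601--614.

\bibitem{Sch04} A.~Schweizer, \emph{Torsion of Drinfeld modules and gonality}, Forum Math. \textbf{16} (2004), 925--941.

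\bibitem{Ser} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{Zha} A.~Zhang, \emph{Explicit height bounds on modular polynomials for the elliptic $j$-invariant, cube root of $j$, and Weber modular function $\mathfrak f$}, arXiv:2607.22214.

\end{thebibliography}

\end{document}
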